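# The spectrum of the Thue–Morse word in base 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the Thue–Morse word in base $3/2$. The classical Thue–Morse word has a singular spectral measure. We prove that in base $3/2$ the correlations are square summable, so that the spectral measure has a square-integrable density. The associated subshift is uniquely ergodic, and its spectrum consists of the eigenvalues of the $3$-adic odometer together with a Lebesgue component of infinite multiplicity. The proof reduces to a weighted sum over the numeration tree. An inverse theorem for entropy on the $2$-adic integers shows that this sum grows subexponentially. A superposition of independent paths, combined with the Subspace Theorem, then shows that it converges.

## 1 Introduction

Let $(u_n)_{n\ge0}$ be a sequence over $\{-1,1\}$. Once the frequencies of its symbols are known, the next question is how distant symbols depend on each other. This is measured by the *correlations*
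$$\gamma(h)=\lim_{N\to\infty}\frac1N\sum_{n<N}u_nu_{n+h},\qquad \gamma(-h)=\gamma(h).$$
When they exist, they are the Fourier coefficients of a probability measure $\sigma$ on $\mathbb R/\mathbb Z$, the *spectral measure*. Whether $\sigma$ is discrete, singular continuous or absolutely continuous is a basic question in symbolic dynamics and in diffraction theory [2, 15].

For the classical Thue–Morse word, $\sigma$ is singular continuous and $\gamma(2^k)=-1/3$ for all $k$; see [15]. The standard examples with a Lebesgue component are the Rudin–Shapiro word and related Toeplitz extensions [12, 13, 15]. They rest on exact cancellations. In this article we show that changing the base of the Thue–Morse word from $2$ to $3/2$ is enough to produce a Lebesgue component. Here the correlations do not cancel:
$$\gamma(1),\gamma(2),\gamma(3),\ldots=\tfrac15,\ -\tfrac15,\ -\tfrac15,\ \tfrac1{15},\ \tfrac7{45},\ \ldots$$

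### 1.1 The base 3/2 and its Thue–Morse word

For an integer $n\ge0$, write $2n=3R(n)+d_0(n)$ with $d_0(n)\in\{0,1,2\}$, and put $d_i(n)=d_0(R^i(n))$. These are the digits of $n$ in base $3/2$ [1], least significant first and padded with zeros. The *Thue–Morse word in base $3/2$* is
$$\mathbf t_{3/2}=(t_n)_{n\ge0}=\mathtt{001110111110110111}\cdots,\qquad t_n=\sum_i d_i(n)\bmod 2 .$$
From now on $u_n=(-1)^{t_n}$, and $\Omega\subset\{-1,1\}^{\mathbb Z}$ is the subshift generated by $(u_n)$.

### 1.2 Earlier work

Cassaigne, Espinoza, Rigo and Stipulanti [4] proved that both symbols have frequency $1/2$ in $\mathbf t_{3/2}$. They also showed that the word is uniformly recurrent and that its first difference is a regular Toeplitz word. Berthé, Cecchi-Bernales and Espinoza [3] studied the continuous eigenvalues of $\Omega$. Digit statistics in rational bases are treated in [14]. To our knowledge, the continuous part of the spectrum has not been determined.

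The difficulty is that $\sigma$ is not a Riesz product. It is a stationary measure for three overlapping contractions of ratio $2/3$ with place-dependent probabilities, and so resembles a Bernoulli convolution. For self-similar measures with overlaps, the theorems of Hochman [10] and Shmerkin [16] give dimensions. Estimates of that type allow a subexponential loss, and absolute continuity requires removing it.

### 1.3 Organization of the paper and our contributions

**Theorem 1.** *The correlations of $\mathbf t_{3/2}$ exist, and for every $B>0$,*
$$\sum_{|h|\ge H}\gamma(h)^2=O\big((\log H)^{-B}\big).$$
*The spectral measure has a density in $L^2$, which is positive almost everywhere.*

**Theorem 2.** *The subshift $\Omega$ has a unique invariant probability measure $\mu$, and $L^2(\Omega,\mu)=\mathcal H_0\oplus\mathcal H_1$, where:*

- *$\mathcal H_0$ is spanned by eigenfunctions, and the eigenvalues are the roots of unity whose order is a power of $3$;*
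- *on $\mathcal H_1$ the shift has Lebesgue spectrum of countably infinite multiplicity.*

Section 2 is combinatorial. It bounds $\gamma(h)^2$ by a product of weights attached to the digits of $h$ in a base $(3/2)^m$. Section 3 is analytic and proves that these products are summable. Section 4 deduces both theorems, and Section 5 lists open questions.

## 2 Combinatorial properties of the correlations

### 2.1 A recurrence relation

The formulas defining $R$ and $d_i$ make sense on the $3$-adic integers $\mathbb Z_3$. The map $R$ sends each class modulo $3$ affinely onto $\mathbb Z_3$. So, under Haar measure, $d_0(x)$ and $R(x)$ are independent and uniformly distributed.

Let $\varphi(x)=(-1)^i$, where $i$ is the least index with $d_i(x)=0$. If $d_0(x)=0$, then $d_0(x+1)=2$ and $R(x+1)=R(x)$. Otherwise $d_0(x+1)=d_0(x)-1$ and $R(x+1)=R(x)+1$. Hence $u_nu_{n+1}=\varphi(n)$, as observed in [4, §2.1].

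Define $\varphi_h$ for $h\in\mathbb Z$ by $\varphi_0=1$ and $\varphi_{h+1}(x)=\varphi_h(x)\varphi(x+h)$. Then $\varphi_h(n)=u_nu_{n+h}$ whenever $n,n+h\ge0$. Each $\varphi_h$ is defined and locally constant outside a closed null set.

**Lemma 3.** *We have $\gamma(h)=\int\varphi_h$. With $a(k)=(-1)^k(3-|k|)/3$ for $|k|\le2$,*
$$\gamma(h)=\sum_k a(k)\,\gamma\Big(\frac{2h+k}3\Big),\tag{1}$$
*where terms with a non-integer argument are omitted.*

*Proof.* The first claim holds because the natural numbers are equidistributed in $\mathbb Z_3$. Put $k=d_0(x)-d_0(x+h)$, so that $R(x+h)=R(x)+(2h+k)/3$. The identity $\varphi_h(x)=(-1)^k\varphi_{(2h+k)/3}(R(x))$ holds for all large integers $x$, hence almost everywhere. Each admissible value of $k$ has probability $(3-|k|)/3$. Integrating gives (1). ∎

For $h\ge0$, let $v(h)=(\gamma(h),\gamma(h+1),\gamma(h+2))^{\mathsf T}$. Relation (1) reads $v(h)=M_{d_0(h)}\,v(R(h))$, where
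$$M_0=\frac13\begin{pmatrix}3&0&0\\1&-2&0\\0&-2&1\end{pmatrix},\quad M_1=\frac13\begin{pmatrix}-2&1&0\\0&3&0\\0&1&-2\end{pmatrix},\quad M_2=\frac13\begin{pmatrix}1&-2&0\\0&-2&1\\0&0&3\end{pmatrix}.$$
Rows and columns are indexed by $0,1,2$.

### 2.2 Two estimates

Let $\operatorname{ch}(h)$ be the number of indices $i$ with $d_i(h)\ne d_{i+1}(h)$.

**Lemma 4.** *For $h\ge0$, we have $|\gamma(h)|\le(7/9)^{\operatorname{ch}(h)/3}$.*

*Proof.* Every row of every $M_d$ has $\ell^1$-norm $1$. Row $d$ of $M_d$ is the $d$-th unit vector. Each other row has entries $1/3$ and $-2/3$ in adjacent columns. Moreover, any two adjacent rows of any $M_{d'}$ have, in some column, entries of the same sign and of modulus at least $1/3$.

So for $j\ne d$, row $j$ of $M_dM_{d'}$ has norm at most $1-2/9$. Row $d$ of $M_dM_{d'}M_{d''}$ equals row $d$ of $M_{d'}M_{d''}$. Therefore $\|M_dM_{d'}M_{d''}\|_\infty\le7/9$ whenever $d\ne d'$. The product giving $v(h)$ contains at least $\operatorname{ch}(h)/3$ disjoint triples of this kind. ∎

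Put $P=3^m$ and $Q=2^m$. Iterating (1) $m$ times gives
$$\gamma(h)=\sum_{|k|\le2(P-Q)}a_m(k)\,\gamma\Big(\frac{Qh+k}P\Big).\tag{2}$$
The nonzero coefficients $a_m(k)$ with $k\equiv-Qh\pmod P$ are the nonzero entries of the top row of $M_{d_0(h)}\cdots M_{d_{m-1}(h)}$. There are at most three of them, and their moduli sum to at most $1$.

**Lemma 5.** *There is $\Lambda<2$ such that $\sum_ka_m(k)^2=O(\Lambda^m)$.*

*Proof.* Let $[x,y,z]$ denote the symmetric Toeplitz matrix with first row $(x,y,z)$. It is positive definite when $x>|z|$ and $x(x+z)>2y^2$. A direct computation gives
$$\sum_dM_d\,[x,y,z]\,M_d^{\mathsf T}=\tfrac19\,[\,19x-8y,\ 10x-16y+z,\ x-16y+10z\,].$$
Take $G=[10,3,-5]$. Both $G$ and $2G-\sum_dM_dGM_d^{\mathsf T}=\frac19[14,7,-2]$ are positive definite. So $\sum_dM_dGM_d^{\mathsf T}\le\Lambda G$ for some $\Lambda<2$.

By induction, $\sum_wM_wGM_w^{\mathsf T}\le\Lambda^mG$, where $M_w$ runs over the $3^m$ products of length $m$. As $h$ runs over the classes modulo $P$, each such product occurs once. Now take the top-left entry. ∎

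### 2.3 From the correlations to digit weights

Let $m\ge2$, and let $\mathcal D$ be a complete residue system modulo $P$. A *path of length $T$* is a sequence of integers $n_0,\dots,n_T$ with
$$Qn_{i+1}=Pn_i+\delta_i,\qquad\delta_i\in\mathcal D.$$
Every integer has exactly one predecessor, so a path of given length is determined by its endpoint. A nonzero digit $\delta_i$ is called a *mark*.

Unless stated otherwise, the digits are *balanced*: $\mathcal D=\{\delta:|\delta|<P/2\}$. The predecessor of $h$ is then the integer nearest to $Qh/P$. So every $h\ne0$ ends a unique path from $0$ whose first digit is a mark. We call this path the *expansion* of $h$. If it has length $t$, then $|h|\le(P/Q)^t$.

A weight $c\colon\mathcal D\to[0,1]$ is *admissible* if
$$c(0)=1,\qquad c(\delta)<1\ \text{ for }\delta\ne0,\qquad\sum_\delta c(\delta)<Q.$$
We let $W(h)$ be the product of the weights of the digits in the expansion of $h$.

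**Proposition 6.** *For $m$ large, there is an admissible weight such that $\gamma(h)^2\le2W(h)$ for all $h\ge1$.*

*Proof.* We combine two bounds. Put
$$\rho(\delta)=\max_{|j|\le2}\ \sum_{k\equiv-\delta-Qj\ (P)}|a_m(k)|\le1 .$$
If $Qh=Ph'+\delta$, $|j|\le2$ and $|k|\le2(P-Q)$, then $|\delta+Qj+k|/P\le5/2$. So (2) gives
$$\max_{|j|\le2}|\gamma(h+j)|\le\rho(\delta)\max_{|j|\le2}|\gamma(h'+j)|.$$
Hence $\gamma(h)^2\le\prod_i\rho(\delta_i)^2$. Also $\sum_\delta\rho(\delta)^2\le15\sum_ka_m(k)^2$. By Lemma 5, we can fix $m\ge6$ such that $1+\sum_\delta\rho(\delta)^2<Q$.

For the second bound, let $b_i$ be the $i$-th predecessor of $h$, and put $y_i=h(Q/P)^i$. Since $Q/P\le1/8$, we have $|b_i-y_i|\le4/7$. Suppose that $d_l(h)=d$ for all $(i-1)m\le l<im$. Then
$$|R^{im}(h)+d-y_i|\le2Q/P\le1/4,$$
and so $b_i=R^{im}(h)+d$. If $d_l(h)=d$ for all $(i-1)m\le l<(i+1)m$, it follows that $Qb_i=Pb_{i+1}$.

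Thus the number $N$ of marks in the expansion of $h$ is at most $2\operatorname{ch}(h)+1$. Lemma 4 gives $\gamma(h)^2\le2\kappa^N$ with $\kappa=(7/9)^{1/3}$.

Now set $c(0)=1$ and $c(\delta)=\rho(\delta)^{2(1-s)}\kappa^s$ for $\delta\neq0$. For small $s>0$ this weight is admissible. The weighted geometric mean of the two bounds is the required inequality. ∎

## 3 Weighted sums over the numeration tree

**Theorem 7.** *Let $c$ be admissible and let $B>0$. The sum of $W(h)$ over the integers whose expansion has length $t$ is $O(t^{-B})$.*

*Sketch of the proof.* The condition $\sum c<Q$ makes the total weight of the descendants of an average integer decrease exponentially. We need a statement about the descendants of the particular integer $0$. There are three steps.

1. Section 3.1 shows that the total weight is $e^{o(T)}$ from every starting point. This controls paths with a positive density of marks.
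2. Section 3.2 shows that long expansions have many marks. It follows that the times of unpredictable marks can be described cheaply.
3. Section 3.3 adds many independent paths with few marks, obtaining one path with a positive density of marks. By step 2, the summands can be recovered from their sum at little cost. This turns the error $o(T)$ of step 1 into a small multiple of the number of marks.

We write $H$ for entropy and $I$ for mutual information. We often use *Gibbs' inequality*
$$H(X)+\mathbb E\log F(X)\le\log\sum_x F(x),$$
which is an equality when the law of $X$ is proportional to $F$.

### 3.1 A subexponential bound

Let $Z_T(n)$ be the sum of $\prod_ic(\delta_i)$ over all paths of length $T$ starting at $n$.

The next result is a $2$-adic counterpart of Shmerkin's theorem on $L^q$ dimensions of real self-similar measures [16]. We follow his strategy, but prove the smoothing step directly by multiscale entropy, in the manner of Hochman [10].

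**Proposition 8.** *Let $\mathcal D$ be any complete residue system modulo $P$. If $c\colon\mathcal D\to[0,1]$ satisfies $\sum c\le Q$, then $\sup_nZ_T(n)\le e^{o(T)}$.*

*Proof.* Increasing $c$, we may assume that $\sum c=Q$. Each word of length $T$ labels paths from exactly one class modulo $Q^T$. So $Z_T$ is a function on $\mathbb Z/Q^T\mathbb Z$ with mean $1$. Norms are taken with respect to the uniform probability measure. Cutting paths at time $T$ gives
$$Z_{T+S}(x+Q^Ty)=Z_T(x)\,(Z_S*\nu_x)(P^Ty).\tag{3}$$
Here $\nu_x$ is the law of $-n_T\bmod Q^S$ for a path from $x$ chosen with probability proportional to its weight.

Fix $q\ge2$. By (3), the sequence $\log\|Z_T\|_q^q$ is subadditive. So
$$\tau=\lim_T\frac1T\log\|Z_T\|_q^q=\inf_T\frac1T\log\|Z_T\|_q^q\ge0 .$$
Since $\sup Z_T\le Q^{T/q}\|Z_T\|_q$ and $q$ is arbitrary, it suffices to prove that $\tau=0$. Assume that $\tau>0$, and put $\alpha=\tau/(2q)$.

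**Claim.** *There are $\varepsilon>0$ and $L$ with the following property. If $T$ is a large multiple of $L$, and $\nu$ is a probability measure on $\mathbb Z/Q^T\mathbb Z$ whose atoms are at most $e^{-\alpha T}$, then $\|Z_T*\nu\|_q^q\le e^{(\tau-\varepsilon)T}$.*

We first show that the claim gives a contradiction. Take $S=T$ in (3). The endpoints of the paths from $x$ are distinct and lie in an interval of length $O((P/Q)^T)$, which is less than $Q^T$. So the atoms of $\nu_x$ are at most $1/Z_T(x)$. Separating the cases $Z_T(x)\le e^{\alpha T}$ and $Z_T(x)>e^{\alpha T}$, we get
$$\|Z_{2T}\|_q^q\le\|Z_T\|_q^q\,\big(e^{\tau T/2}+e^{(\tau-\varepsilon)T}\big).$$
This contradicts the definition of $\tau$.

It remains to prove the claim. Put $\beta=\alpha/(8\log Q)$. Choose $L\ge8/\alpha$ such that $\log\|Z_L\|_q^q\le(1+\beta/8)\tau L$. We choose $\varepsilon$ small afterwards. Let $T=JL$ be large, put $f=Z_T$, and suppose that $\nu$ violates the claim.

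**Two nearly independent variables.** Let $X'$ have law proportional to $(f*\nu)^q$. Given $X'$, let $Y=y$ with probability proportional to $\nu(y)f(X'-y)$. Put $X=X'-Y$, and define
$$\Sigma=q\,\mathbb E\log f(X)+H(X)-T\log Q,\qquad K=-\mathbb E\log\nu(Y)-H(Y\mid X').$$
Gibbs' inequality gives $\Sigma\le\log\|f\|_q^q\le(\tau+\varepsilon)T$ and $K\ge I(X';Y)$. Using $H(X\mid Y)=H(X'\mid Y)$, we find
$$\log\|f*\nu\|_q^q=\Sigma-qK-I(X;Y)+I(X';Y)\le\Sigma-K-I(X;Y).$$
So $K\le2\varepsilon T$. Since $-\log\nu(Y)\ge\alpha T$, we obtain
$$\Sigma\ge(\tau-\varepsilon)T,\qquad I(X;Y),\ I(X';Y)\le2\varepsilon T,\qquad H(Y\mid X)\ge\alpha T/2.\tag{4}$$

**Splitting $\Sigma$ into scales.** Write $X_j,X'_j,Y_j$ for the residues modulo $Q^{jL}$, and put
$$D_j(x)=L\log Q-H(X_{j+1}\mid X_j=x),$$
$$s_j(x)=q\,\mathbb E\Big[\log\frac{Z_{(j+1)L}(X)}{Z_{jL}(X)}\ \Big|\ X_j=x\Big]-D_j(x).$$
Then $\Sigma=\sum_{j<J}\mathbb E\,s_j(X_j)$. By (3), on the class $x$ the ratio above has mean $1$ and $q$-norm at most $\|Z_L\|_q$. Gibbs' inequality therefore gives
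$$s_j(x)\le\log\|Z_L\|_q^q,\qquad s_j(x)\le(q-1)D_j(x).\tag{5}$$

**Near invariance.** Choose $j$ uniformly in $\{0,\dots,J-2\}$. Let $p$ be the law of $X_{j+2}$ given $X_j$, and let $p'$ be the law of $X'_{j+2}$ given $X'_j$. By the chain rule and (4), the averages of $I(X_{j+2};Y\mid X_j)$ and $I(X'_{j+2};Y\mid X'_j)$ are at most $8\varepsilon L$.

The pairs $(X_j,Y)$ and $(X'_j,Y)$ determine each other. Writing $p^{\,y}$ for the translate of $p$ by $y$, Pinsker's inequality gives $\mathbb E\|p^{Y}-p'\|_1\le8\sqrt{\varepsilon L}$.

Let $\tilde Y$ be a conditionally independent copy of $Y$ given $(j,X_j,Y_j)$. The same bound holds for $\tilde Y$ with the same $p$ and $p'$. Hence
$$\mathbb E\,\|p^{Y-\tilde Y}-p\|_1\le16\sqrt{\varepsilon L}.\tag{6}$$
On the other hand, $\sum_{j<J}H(Y_{j+1}\mid X_j,Y_j)\ge H(Y\mid X)\ge\alpha T/2$. By Fano's inequality, $Y_{j+1}\ne\tilde Y_{j+1}$ with probability at least $2\beta$.

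**Conclusion.** The subgroups of $\mathbb Z/Q^{(j+2)L}\mathbb Z$ are nested. So if $Y_{j+1}\ne\tilde Y_{j+1}$, then $Y-\tilde Y$ generates a subgroup of order at most $Q^{2L}$ which contains $Q^{(j+1)L}$. If in addition $\|p^{Y-\tilde Y}-p\|_1\le\omega$, then $p$ is within $Q^{2L}\omega$ of a law invariant under translation by $Q^{(j+1)L}$.

Entropy is uniformly continuous for laws on $Q^{2L}$ points. So for $\omega$ small in terms of $L$, this implies
$$(q-1)\,\mathbb E[D_{j+1}(X_{j+1})\mid X_j]\le\tau L/2 .$$
By (6), this happens with probability at least $\beta$ when $\varepsilon$ is small. Now (5) gives
$$\Sigma\le(1+\beta/8)\tau T-\beta(J-1)\tau L/2\le(1-\beta/4)\tau T.$$
This contradicts (4) when $\varepsilon<\beta\tau/4$. ∎

Sums of paths have unbounded digits, so we need the following extension. All random variables below take finitely many values.

**Corollary 9.** *Let $\bar c\colon\mathbb Z\to(0,1]$ satisfy $\sum\bar c<Q$. Let $s_0,\dots,s_T$ be random integers, with $s_0$ a function of a random variable $\xi$. Put $e_i=Qs_{i+1}-Ps_i$, and assume that $\mathbb E|e_i|\le P$ for all $i$. Then*
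$$H(s_T\mid\xi)+\mathbb E\sum_{i<T}\log\bar c(e_i)\le o(T),$$
*where the bound depends only on $m$ and $\bar c$.*

*Proof.* Let $(s_i^*)$ be the balanced path ending at $s_T$, and put $k_i=s_i-s_i^*$. Then $k_T=0$ and
$$|k_i|\le(Q/P)|k_{i+1}|+|e_i|/P+1/2 .$$
So $\mathbb E|k_i|=O(1)$.

For $w\in\mathbb Z^L$, let $\operatorname{val}(w)=\sum_iw_iP^{L-1-i}Q^i$. Sampled every $L$ steps, $(s_i^*)$ is a path for the pair $(P^L,Q^L)$. Its digit set $\operatorname{val}(\mathcal D^L)$ is a complete residue system modulo $P^L$. For $\delta$ in this set, define
$$c^*(\delta)=\sup\Big\{2^{-|k|-|k'|}\prod_i\bar c(w_i)\ :\ w\in\mathbb Z^L,\ \operatorname{val}(w)+P^Lk-Q^Lk'=\delta\Big\}.$$
Then $c^*\le1$, and $\sum c^*\le9(\sum\bar c)^L\le Q^L$ for large $L$. The digit of the sampled path between times $i$ and $i+L$ has weight at least $2^{-|k_i|-|k_{i+L}|}\prod_{i\le l<i+L}\bar c(e_l)$.

Put $i_0=T\bmod L$, and note that $H(s^*_{i_0}\mid\xi)=O(L)$. Apply Gibbs' inequality and Proposition 8 to $c^*$, conditionally on $(\xi,s^*_{i_0})$. This bounds the left side by $O(T/L)+o(T)$ for each fixed large $L$, and the result follows. ∎

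### 3.2 Long expansions have many marks

We use a consequence of the Subspace Theorem due to Evertse [7, Thm. 2], in the following special case. Let $n\ge0$ and $\varepsilon>0$. There is $C>0$ such that all integers $x_0,\dots,x_n$ with no vanishing nonempty subsum satisfy
$$|x_0+\dots+x_n|_2\ \prod_{k=0}^n|x_k|\,|x_k|_2\,|x_k|_3\ \ge\ C\,\max_k|x_k|_2\,\big(\max_k|x_k|\big)^{-\varepsilon}.\tag{7}$$
The next lemma is in the spirit of the work of Corvaja and Zannier on lacunary series [5].

**Lemma 10.** *For every $A$, there is $u_0$ with the following property. If $u\ge u_0$, every path from $0$ of length at least $2u$ with $\delta_0\ne0$ has at least $A$ marks at times in $[u,2u)$.*

*Proof.* Suppose that there are fewer than $A$ such marks. We have
$$Q^un_{2u}=P^un_u+\sum_{u\le i<2u,\ \delta_i\ne0}\delta_i\,P^{2u-1-i}Q^{i-u},\qquad 0<|n_u|\le(P/Q)^u .$$
Since $0<|\delta_i|<P$, the terms on the right have distinct $3$-adic valuations. So no subsum vanishes. Apply (7) with $x_0=P^un_u$ and cancel the factor $|n_u|_2$. This gives
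$$Q^{-u}(P/Q)^uP^A\ge CP^{-2\varepsilon u}.$$
Since $P<Q^2$, this fails for small $\varepsilon$ and large $u$. ∎

Fix an integer $L_0$ and consider a path of length $T$ from any integer. Call a time $i$ *inner* if $L_0\le i<T-L_0$. Let $g_i$ be the number of consecutive zero digits just before time $i$. Let $\ell_i$ be the largest $\ell\le T-i$ such that $Q^\ell$ divides $n_i$. A *surprise* is a mark at an inner time $i$ with $\min(g_i,\ell_i)\ge L_0$.

**Lemma 11.** *For every $\varepsilon>0$, one can choose $L_0$ and a prefix-free set of binary words with the following property. Each path with $N$ marks receives a codeword of length at most $\varepsilon N+1$. The codeword, together with $T$ and $n_0,\dots,n_i$, determines whether $i$ is a surprise.*

*Proof.* Let $A$ be large, take $u_0$ from Lemma 10, and put $L_0=(2^8u_0)^2$. Let $i_1<\dots<i_s$ be the surprises, and put $\mu_k=\min(g_{i_k},\ell_{i_k})$. We first show that
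$$s\le\sum_k\log_2\mu_k\le2N/A.\tag{8}$$

Consider the pairs $(k,r)$ with $u_0\le2^r\le\mu_k/8$. To each one, attach the window $[i_k+2^r,\,i_k+2^{r+1})$. From time $i_k$ on, subtract the path that starts at $n_{i_k}$ and has $\ell_{i_k}$ zero digits. The difference is a path from $0$ with unchanged digits. By Lemma 10, each window contains at least $A$ marks.

Call $(k,r)$ *spoiled* if there is a surprise in $[i_k+2^{r-1},\,i_k+2^{r+1})$. Suppose that the windows of $(k,r)$ and $(l,r')$ meet, with $k<l$. Then
$$2^{r'+3}\le g_{i_l}\le i_l-i_k<2^{r+1}.$$
Hence $i_l>i_k+2^r-2^{r'+1}\ge i_k+2^{r-1}$, and $(k,r)$ is spoiled. So the unspoiled windows are disjoint, and there are at most $N/A$ of them.

Let $\Pi(\lambda)$ be the largest size of a set of surprises at mutual distances at least $\lambda$. The greedy choice from the left attains this maximum. For $\lambda=2^{r+3}$, it selects every $i_k$ with $\mu_k\ge\lambda$. Adding one spoiling surprise for each spoiled pair $(k,r)$ gives a $2^{r-1}$-separated set. So at most $\Pi(2^{r-1})-\Pi(2^{r+3})$ pairs with this value of $r$ are spoiled. Summing over $r$, at most $4s$ pairs are spoiled. Therefore
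$$\sum_k(\log_2\mu_k-\log_2u_0-4)\le N/A+4s.$$
Since $\mu_k\ge L_0$, this proves (8).

The codeword lists three items for each surprise:

- the increase in its rank among the marks since the previous surprise;
- whether $\mu_k$ equals $g_{i_k}$ or $\ell_{i_k}$;
- the value $\mu_k$.

A positive integer $x$ has a prefix-free code of length at most $2\log_2x+1$. We add one continuation bit per surprise and one final bit. By (8) and concavity of the logarithm, the total length is $1+O(N\log A/A)$.

Along a run of zero digits, $g_i$ increases by one at each step and $\ell_i$ decreases by one. So these data identify each surprise when its time is reached. ∎

### 3.3 Superposing independent paths

**Proposition 12.** *Let $c$ be admissible and positive, and let $\varepsilon>0$. There is a constant $C$ with the following property. Consider a random path of length $T$ whose starting point is a function of a random variable $\xi$. If $\mathbb P(\delta_i\ne0)\le M/T$ for all $i$, then*
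$$F:=H(n_T\mid\xi)+\mathbb E\sum_{i<T}\log c(\delta_i)\le\varepsilon M+C.$$

*Proof.* We may assume that $M\ge1$, and it suffices to prove the bound with $3\varepsilon$ in place of $\varepsilon$. Take $L_0$ from Lemma 11, and let $\beta>0$ be small. Proposition 8 gives $F\le o(T)$. This settles the cases where $T$ is bounded or $M\ge\beta T$.

In the remaining case, let $r=\lceil\beta T/M\rceil$, so that
$$\beta T\le rM\le2\beta T .$$
Take $r$ independent copies of the path and of $\xi$, and let $\boldsymbol\xi$ collect the copies of $\xi$. Let $s_i$ be the sum of the $r$ nodes at time $i$, and let $e_i$ be the sum of their digits. Let $K_i$ be the number of copies with a mark at time $i$. Then
$$\mathbb E\,K_i\le2\beta,\qquad\mathbb E[K_i\mathbf 1_{K_i\ge2}]\le\mathbb E[K_i(K_i-1)]\le4\beta^2 .$$
Below, implied constants depend only on $m$ and $c$.

**The entropy of the sum.** Extend $c$ to $\mathbb Z$ by $\bar c(\delta)=c_02^{-|\delta|}$ for $\delta\notin\mathcal D$, with $c_0>0$ small enough that $\sum\bar c<Q$. If $K_i\le1$, then $\bar c(e_i)$ is the product of the weights of the $r$ digits. In all cases, $-\log\bar c(e_i)=O(K_i)$. Corollary 9 therefore gives
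$$H(s_T\mid\boldsymbol\xi)+r\,\mathbb E\sum_i\log c(\delta_i)\le O(\beta^2T)+o(T).\tag{9}$$

**Recovering the digits of the sum.** Reveal the times with $K_i\ge2$ and the values $e_i$ at those times. This information has entropy $O(\beta^2\log(1/\beta)\,T)$. At every other time, $e_i$ lies in $\mathcal D$ and is determined by $s_{i+1}$. So we can recover all the $e_i$, working backwards from $s_T$.

**Recovering the summands.** Reveal the codewords of Lemma 11 for all copies, together with their digits at the times that are not inner. This costs at most $r(\varepsilon M+1+2L_0\log P)$.

Call a copy *awake* at an inner time $i$ if $\min(g_i,\ell_i)<L_0$ or if $i$ is a surprise. Only awake copies can have a mark. An awake copy has a mark in $[i-L_0,i+L_0)$, so a given copy is awake at time $i$ with probability at most $2L_0M/T$.

We now proceed forwards in time from the starting points, which are known from $\boldsymbol\xi$. At each inner time, the past and the codewords tell us which copies are awake. If exactly one is awake, its digit is $e_i$. If several are awake, we reveal their digits. The expected number of digits revealed in this way is at most
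$$T\,(2L_0rM/T)^2\le16L_0^2\beta^2T .$$
This recovers all $r$ paths.

**Conclusion.** By independence, the entropy of the $r$ paths given $\boldsymbol\xi$ is $rH(n_T\mid\xi)$. Adding the costs of recovery to (9), we obtain
$$rF\le O\big(L_0^2\beta^2\log(1/\beta)\,T\big)+o(T)+r(\varepsilon M+1+2L_0\log P).$$
Divide by $r$ and use $T\le rM/\beta$. Choosing $\beta$ small and then $T$ large gives $F\le3\varepsilon M+C$. ∎

### 3.4 Proof of Theorem 7

We may assume that $c$ is positive. Let $c_\eta$ be obtained from $c$ by multiplying the weight of every mark by $e^\eta$. Fix $\eta>0$ such that $c_{2\eta}$ is admissible.

Choose a path of length $t$ from $0$ with probability proportional to its $c_\eta$-weight. Let $Z$ be the total $c_\eta$-weight of these paths. Extend the path by zeros to negative times, and put
$$\Phi(j)=H(n_j)+\mathbb E\sum_{i<j}\log c_{2\eta}(\delta_i).$$
Thus $\Phi(j)=0$ for $j\le0$. For an interval $I$ of times, let $\Phi(I)$ be the average of $\Phi$ over $I$, and let $N(I)$ be the expected number of marks in $I$. Let $N$ be the expected total number of marks. The equality case of Gibbs' inequality gives
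$$\log Z=\Phi(t)-\eta N .$$

Let $I$ and $I'$ be consecutive intervals in $(-\infty,t)$, both of length $T$. Choose $U$ uniformly in $I$, independently of the path. Apply Proposition 12 to the portion of the path between times $U$ and $U+T$, with weight $c_{2\eta}$, with $\xi=(U,n_U)$, and with $\varepsilon=\eta/3$. We may take $M=N(I\cup I')$, and we get
$$\Phi(I')\le\Phi(I)+\varepsilon N(I\cup I')+C.\tag{10}$$

Let $I_k=[t-2^{k+1},\,t-2^k)$. For $k\ge1$, apply (10) to the two halves of $I_k$, and then to the second half and $I_{k-1}$. This gives
$$\Phi(I_{k-1})\le\Phi(I_k)+2\varepsilon N(I_k)+\varepsilon N(I_{k-1})+2C .$$
We have $\Phi(I_k)=0$ once $2^k\ge t$, and $\Phi(t)\le\Phi(I_0)+2\log P$. Summing over $k$ gives $\Phi(t)\le\eta N+O(\log t)$. Hence $Z\le t^{C'}$ for some constant $C'$.

Finally, apply Lemma 10 to dyadic ranges of times. Every expansion of length $t$ has at least $\omega(t)\log t$ marks, where $\omega(t)\to\infty$. The total $c$-weight of these expansions is therefore at most $t^{C'-\eta\omega(t)}$. ∎

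## 4 The spectrum of $\mathbf t_{3/2}$

*Proof of Theorem 1.* If $|h|\ge H$, the expansion of $h$ has length at least $\log H/\log(P/Q)$. So Proposition 6 and Theorem 7 give the stated bound. Hence $\sigma$ has a density $f\in L^2$.

Put $g(x)=\sum_ka(k)e^{2\pi ikx}=(1-2\cos2\pi x)^2/3$. Relation (1) says that
$$2f(2x)=g(x)f(3x)+g(x+\tfrac12)f(3x+\tfrac12)$$
almost everywhere. Let $E=\{f>0\}$. Then $\mathbf 1_E(3x)\le\mathbf 1_E(2x)$ almost everywhere. Both sides have the same integral, so they are equal.

The Fourier coefficients $b(k)$ of $\mathbf 1_E$ therefore satisfy $b(3k)=b(2k)$, and $b(k)=0$ if $3\nmid k$. By induction on the $3$-adic valuation, $b(k)=0$ for all $k\ne0$. So $E$ has full measure. ∎

*Proof of Theorem 2.* On $\mathbb Z_3\times\{-1,1\}$ with Haar measure, consider the map
$$S(x,\epsilon)=(x+1,\ \epsilon\varphi(x)).$$
Its $L^2$ space is the sum of $\mathcal H_0=L^2(\mathbb Z_3)$ and $\mathcal H_1=\epsilon L^2(\mathbb Z_3)$. The characters $\chi$ of $\mathbb Z_3$ are eigenfunctions spanning $\mathcal H_0$, with the stated eigenvalues. Let $V$ be the operator induced by $S$ on $\mathcal H_1$.

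**Spectral type.** The functions $\epsilon\chi$ span $\mathcal H_1$, and $\langle V^h(\epsilon\chi),\epsilon\chi\rangle=\chi(h)\gamma(h)$. So their spectral measures are rotations of $\sigma$. By Theorem 1, the maximal spectral type of $V$ is Lebesgue. In particular, $S$ is ergodic.

**Multiplicity.** As in Helson's argument [9], multiplication by $\chi$ conjugates $V$ to $\chi(1)V$. The multiplicity function is thus invariant under a dense group of rotations. So it is almost everywhere equal to a constant $M\in\{1,2,\dots,\infty\}$.

The operator $V^3$ has multiplicity $3M$. It is the sum of three equivalent operators, one for each class modulo $3$, so each of them has multiplicity $M$. Since $u_{3n}=u_{2n}$, we have $\varphi_3(3y)=\varphi_2(2y)$ almost everywhere. Hence the map $(3y,\epsilon)\mapsto(2y,\epsilon)$ conjugates $S^3$ on $3\mathbb Z_3\times\{-1,1\}$ to $S^2$. As $V^2$ has multiplicity $2M$, we get $M=2M$. So $M=\infty$.

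**Identification with $\Omega$.** Let $\Psi(x,\epsilon)=(\epsilon\varphi_n(x))_{n\in\mathbb Z}$, and let $\mu$ be the image of Haar measure under $\Psi$. The map $\Psi$ intertwines $S$ and the shift.

The almost-everywhere periods of $\varphi$ form a closed subgroup of $\mathbb Z_3$. It contains no $3^k\mathbb Z_3$, because $\varphi$ takes both values on any class whose first $k$ digits are nonzero. So this subgroup is trivial. Suppose that $\Psi(x,\epsilon)=\Psi(x',\epsilon')$, where $\varphi$ is defined along both orbits. Since orbits are dense and $\varphi$ is locally constant where defined, $x'-x$ is a period. Hence $\Psi$ is almost everywhere injective.

For uniqueness we use Furstenberg's argument [8]. The word $(u_nu_{n+1})$ is a regular Toeplitz word [4, §2.1], so its subshift is uniquely ergodic [11]. Its invariant measure is the law of $(\varphi(x+n))_{n\in\mathbb Z}$. A measure on $\{-1,1\}^{\mathbb Z}$ that is invariant under global sign change is determined by the law of the products of neighbouring symbols.

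So if $\mu'$ is any invariant probability measure on $\Omega$, the average of $\mu'$ and its image under sign change equals $\mu$. Since $\mu$ is ergodic, $\mu'=\mu$. ∎

Unique ergodicity also shows that all factors of $\mathbf t_{3/2}$ have uniform frequencies. The same then holds for Dekking's variant [6], which is a uniform morphic image of $\mathbf t_{3/2}$ [4].

## 5 Concluding remarks

The constants in Theorem 1 are ineffective, because Lemma 10 relies on the Subspace Theorem. Lemma 5 suggests that $\sum_{h\ge H}\gamma(h)^2$ decreases like a negative power of $H$. Our argument does not give this. Since $\gamma(3^k)=\gamma(2^k)$, such a bound would require strong information on the base-$3/2$ digits of powers of $2$.

The sum of digits modulo other integers, proposed for study in [4], leads to the same recurrence with $(-1)^k$ replaced by $e^{2\pi i\alpha k}$. The main input to check is then the inequality $\Lambda<2$ of Lemma 5. It fails at $\alpha=0$, and we expect a transition from Lebesgue to singular spectrum as $\alpha$ approaches an integer. Locating this transition is open.

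For other rational bases $p/q$, the proof of Proposition 8 uses that the subgroups of $\mathbb Z/q^n\mathbb Z$ are nested. Denominators with several prime factors therefore need a further argument.
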